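# Holant Problems on the Continuum and the Zeros of Entangled States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity of Holant problems is now known on every finite domain. We prove a dichotomy on the infinite domain $\mathbb R^m$, with Gaussian weights on the edges. The signatures may be arbitrary real tempered distributions or wave functions, subject only to polynomial-time computability. If no gadget has a three-body term in its logarithm, the partition function can be computed to any prescribed number of bits in polynomial time. Otherwise the problem is #P-hard. On the domain $\mathbb R$ we also allow complex signatures and give an explicit list: the tractable sets consist entirely of Gaussians or entirely of products of unary and binary signatures. The proof rests on a result about continuous-variable entanglement. A three-body term always comes from a zero of the state, and from such a zero one can extract a W state.

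## 1 Introduction

### 1.1 Holant problems over $\mathbb R^m$

A Holant problem places a constraint function, called a signature, at each vertex of a graph. It asks for the sum, over all assignments to the edges, of the product of these functions. We take the domain to be $\mathbb R^m$ for a fixed $m$, so the sum becomes an integral. The constraints can be densities, indicator functions, linear equations, integrality conditions, or any other tempered distributions.

To make the integral meaningful, we let the two ends of each edge carry Gaussian vectors of unit covariance, with prescribed means and a prescribed correlation. Different edges are independent. The partition function is $\mathbb E\prod_v f_v(X_v)$, where $X_v$ lists the vectors at $v$.

It is convenient to apply a holographic transformation first. Let $\gamma$ be the standard Gaussian density. For a tempered distribution $f$, the function $F(z)=\int f(x)\gamma(x-z)\,dx$ is entire, and for some constant $C$,
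$$|F(z)|\le C\exp\left(\tfrac34|z|^2\right).\tag{1.1}$$
This is the only property of $F$ that we need.

**Definition 1.1 (Signature grids).** A *signature* of arity $n\ge1$ is a nonzero entire function on $(\mathbb C^m)^n$ satisfying (1.1). A *signature grid* $\Omega$ over a set $\mathcal F$ is a multigraph, possibly with dangling half-edges. Each vertex $v$ has a signature $F_v\in\mathcal F$, whose arguments are the half-edges at $v$. Each half-edge $h$ has a *mean* $\alpha_h\in\mathbb C^m$. Each edge $e=(a,b)$ has an $m\times m$ *correlation* $R_e$. The partition function is
$$Z_\Omega=\exp\Big(\sum_{e=(a,b)}\partial_a^{\mathsf T}R_e\,\partial_b\Big)\prod_vF_v\,\Big|_{z=\alpha}.\tag{1.2}$$
In the *matrix model*, the allowed correlations are the real rational matrices of operator norm at most $1/2$. In the *scalar model*, they must also be multiples of the identity.

The two models coincide when $m=1$. Lemma 2.1 shows that (1.2) converges, and that it equals the expectation above when the means are real.

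Call a signature *computable* if its Taylor coefficients at $0$ of degree at most $k$ can be found to within $2^{-k}$ in time polynomial in $k$.

**Definition 1.2 (Holant problems).** Fix a model and a finite set $\mathcal F$ of computable signatures. An input of $\operatorname{Holant}^\gamma(\mathcal F)$ is a grid $\Omega$ with allowed correlations and rational means in $[-1,1]^m$, together with an integer $k$ in unary. The output is a number within $2^{-k}$ of $Z_\Omega$.

Hardness refers to polynomial-time Turing reductions that succeed for all valid oracle answers. Write $\bar F(z)=\overline{F(\bar z)}$. We call $\mathcal F$ *conjugate-closed* if $F\in\mathcal F$ implies $\bar F\in\mathcal F$. Real constraints give conjugate-closed sets.

### 1.2 Continuous-variable entanglement

Consider $n$ parties, each holding $m$ bosonic modes. A pure state is described by its Bargmann function, which is entire and bounded by $e^{|z|^2/2}$ [3]. Thus every such state is a signature. Up to normalization, an edge of the scalar model projects two parties onto a displaced, finitely squeezed Bell state.

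Let $\mathscr G$ be the set of *Gaussian* signatures $e^Q$, where $Q$ is a polynomial of degree at most two. These are exactly the signatures without zeros. This consequence of Hadamard's factorization theorem underlies Hudson's theorem [10, 14] and the stellar classification of states [6]. Let $\mathscr T$ be the set of tensor products of unary and binary signatures.

A *gadget* is a grid with allowed correlations and complex means, viewed as a function of the means of some or all of its dangling half-edges. These half-edges are its *legs*. To *pin* a leg is to fix its mean.

**Definition 1.3 (Pairwise functions and W-zeros).** An entire function $G(z_1,\dots,z_n)$, with $z_i\in\mathbb C^m$, is *pairwise* if
$$\partial_i\partial_j\partial_l\log G=0\qquad\text{for all distinct legs }i,j,l,$$
wherever $G\ne0$. Here the left side is an $m\times m\times m$ array. A *W-zero* of $G$ is a point where $G=0$ and $\nabla_iG\neq0$ for at least three legs $i$.

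If a ternary $G$ has a W-zero at $\alpha$, then
$$\delta^{-1}G(\alpha+\delta z)\longrightarrow v_1\cdot z_1+v_2\cdot z_2+v_3\cdot z_3\qquad(\delta\to0),$$
with all $v_i\ne0$. Throughout, the dot is the bilinear product. The limit describes one photon shared by three parties, which is a W state [9].

### 1.3 Existing dichotomies

Popescu and Rohrlich showed that local projections can preserve entanglement [15]. Backens extended this to three parties and derived a Boolean Holant dichotomy [2]. Cai, Fu and Shao refined the connection, and classified the real Boolean problems having a signature of odd arity [5]. Shao and Cai then settled all real Boolean problems [16], and Liu, Meng and Wang all complex ones [13]. Most recently, Zhou [19] and Liu [12] proved the dichotomy on every finite domain.

These last proofs depend on finite dimension, in particular for interpolation. Their algorithms reduce a network to classical labels, stabilizer states and entangled pairs. On the continuum, a binary gadget can have infinitely many unrelated eigenvalues, and Gaussian integration supplies a further algorithm.

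In quantum optics, Gaussian processes are known to be easy to simulate [4], while single photons in an arbitrary interferometer give permanents [1]. Chabaud and Mehraban study such computations through Bargmann functions [7]. In our problem no interferometer is supplied: all branching must come from the given signatures. We know of no earlier classification of this kind for arbitrary signatures on a continuous domain.

### 1.4 Our results

Our first theorem is a continuous counterpart of the results on preservation of multipartite entanglement in [2, 5].

**Theorem 1.4.** *Let $\mathcal F$ be a conjugate-closed set in the scalar model, or any set in the matrix model. Exactly one of the following holds.*

- *Every gadget over $\mathcal F$ is pairwise.*
- *Some ternary gadget over $\mathcal F$ has a W-zero.*

This alternative determines the complexity.

**Theorem 1.5 (Dichotomy).** *Let $\mathcal F$ be a finite set of computable signatures, conjugate-closed if the model is scalar. If every gadget over $\mathcal F$ is pairwise, then $\operatorname{Holant}^\gamma(\mathcal F)$ is polynomial-time computable. Otherwise it is #P-hard.*

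**Theorem 1.6 (Explicit form).** *Suppose that $m=1$, or that the model is the matrix model. Let $\mathcal F$ be any finite set of computable complex signatures. If $\mathcal F\subseteq\mathscr G$ or $\mathcal F\subseteq\mathscr T$, then $\operatorname{Holant}^\gamma(\mathcal F)$ is polynomial-time computable. Otherwise it is #P-hard, even on planar grids.*

No symmetry, positivity, algebraicity or finite rank is assumed. For example, the ternary equality on $\mathbb R$ has a Gaussian transform. Adding any computable non-Gaussian signature makes the problem hard. This applies to the weight $e^{-x^4}$, the indicator of $x\ge0$, and the integrality constraint $\sum_{j\in\mathbb Z}\delta(x-j)$.

In higher dimension the scalar model has further tractable sets. For $m=3$, write $z_i=(x_i,y_i,u_i)$ and consider a signature
$$g(x_1,y_2)\,g(x_2,y_3)\,g(x_3,y_1)\,e^{Q(u_1,u_2,u_3)},$$
with $Q$ quadratic. In any gadget, the copies of $g$ form paths and cycles, and the $u$ coordinates form a separate Gaussian network. So every gadget is pairwise. One algorithm handles all tractable sets, without having to find such a decomposition.

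**Remark.** The adjustable Gaussian edges act as auxiliary signatures, much as the free unary signatures do in [2]. We do not classify Holant problems on infinite domains without them, and our theorems do not contain those of [12, 19]. For the scalar model with $m\ge2$, we give no decision procedure for the criterion, and sets that are not conjugate-closed remain open.

Section 2 proves the entanglement results. Section 3 collects the computational tools. Section 4 outlines the dichotomy proof, and Section 5 gives it in full.

## 2 Extraction of W States from Zeros

### 2.1 Analytic properties of gadgets

Let $M$ be the number of half-edges of a grid. The letter $C$ denotes constants that depend only on the finitely many signatures and fixed gadgets in use.

**Lemma 2.1.** *The function $Z_\Omega$ extends holomorphically to all complex means and all complex correlations with $\|R_e\|<5/8$. On this region,*
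$$|Z_\Omega|\le\exp\big(C(M+|\alpha|^2)\big).\tag{2.1}$$
*For any set $E'$ of edges, its Taylor series in the correlations of $E'$ is obtained by applying $\exp(\sum_{e\in E'}\partial_a^{\mathsf T}R_e\partial_b)$ to the grid in which these edges are cut.*

*Proof.* Put $s=\sqrt{5/8}$. Give each edge $e=(a,b)$ an independent vector $\xi_e\in\mathbb C^m$ of density $\pi^{-m}e^{-|\xi|^2}$. Set
$$z_a=\alpha_a+s\xi_e,\qquad z_b=\alpha_b+s^{-1}R_e^{\mathsf T}\bar\xi_e,$$
and set $z_h=\alpha_h$ on dangling half-edges. We claim that
$$Z_\Omega=\mathbb E\prod_vF_v(z_v).\tag{2.2}$$

For either end $h$ of $e$ we have $|z_h|^2\le\frac{31}{30}s^2|\xi_e|^2+31|\alpha_h|^2$. Moreover,
$$2\cdot\tfrac34\cdot\tfrac{31}{30}\cdot\tfrac58=\tfrac{31}{32}<1.$$
By (1.1), the expectation therefore converges absolutely and locally uniformly. It is holomorphic and satisfies (2.1).

By Fubini's theorem we can integrate the edges in any order. For entire $g$ of the growth occurring here, $\mathbb Eg(\xi)=g(0)$, and Gaussian integration by parts replaces each factor $\bar\xi_p$ by $\partial/\partial\xi_p$. Hence, if $\Phi$ is the grid with one edge cut,
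$$\frac{d^j}{dt^j}\Big|_{t=0}\mathbb E\,\Phi(\alpha_a+s\xi,\ \alpha_b+ts^{-1}R^{\mathsf T}\bar\xi)=(\partial_a^{\mathsf T}R\,\partial_b)^j\Phi(\alpha_a,\alpha_b).$$
This proves the assertion about Taylor series. Taking all edges proves (2.2), with the series in (1.2) summed by total degree. ∎

For real parameters, $\mathbb E[\gamma(x-z_a)\gamma(y-z_b)]$ is the density of a Gaussian pair with means $\alpha_a,\alpha_b$ and correlation $R_e$, as one sees by taking Fourier transforms. The average converges in the Schwartz space. Thus (2.2) agrees with the expectation in Section 1.1.

The expression $G^3\partial_i\partial_j\partial_l\log G$ is a polynomial in the derivatives of $G$. Consequently, a locally uniform limit of pairwise functions is pairwise. Also, a gadget that is not pairwise can be pinned to a ternary gadget that is not pairwise.

### 2.2 Three-body terms come from zeros

We use the following consequence of Hadamard's factorization theorem [11]. If two nonzero entire functions of one variable have order at most two and the same zeros with multiplicities, their quotient is $e^Q$ with $\deg Q\le2$.

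The same holds in several variables for functions with the same divisor. Indeed, their quotient is $e^Q$ with $Q$ entire. Apply the one-variable statement to all lines through a point where neither function vanishes. In particular, a signature without zeros is Gaussian.

We also use standard facts about the zero set of a nonzero entire function $G$ [8]. It is a locally finite union of irreducible hypersurfaces $\Sigma$. The points of $\Sigma$ at which the whole zero set is smooth form a connected dense submanifold $\Sigma^\circ$. Near each such point, $G=h^k$ with $\nabla h\ne0$, where $k$ depends only on $\Sigma$.

**Lemma 2.2.** *Let $G$ be a nonzero entire function.*

1. *Suppose that $G=h^k$ near $\alpha$, where $k\ge1$, $h(\alpha)=0$ and $\nabla_ih(\alpha)\ne0$ for three legs $i$. Then $G$ is not pairwise.*
2. *If $G$ is ternary, of order at most two, and not pairwise, then such a point $\alpha$ exists.*

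*Proof.* For part 1, call the legs $1,2,3$. Near $\alpha$,
$$\partial_1\partial_2\partial_3\log G=\frac{2k\,\nabla_1h\otimes\nabla_2h\otimes\nabla_3h}{h^3}+O(|h|^{-2}),$$
which is not identically zero.

For part 2, suppose that no such point exists. Each $\Sigma^\circ$ is then covered by the three analytic subsets on which $\nabla_ih=0$. Since $\Sigma^\circ$ is connected, one of them is all of $\Sigma^\circ$. For this $i$, every direction in leg $i$ is tangent to $\Sigma^\circ$ everywhere. So $\Sigma$ contains an open piece of the affine subspace in the direction of leg $i$ through each point of $\Sigma^\circ$. Being analytic, it contains the whole subspace. By density, $\Sigma$ is invariant under translations in leg $i$.

Take two sets of variables $z^0,z^1$. For $\epsilon\in\{0,1\}^3$ put $z^\epsilon=(z_1^{\epsilon_1},z_2^{\epsilon_2},z_3^{\epsilon_3})$, and define
$$A=\prod_{|\epsilon|\text{ even}}G(z^\epsilon),\qquad B=\prod_{|\epsilon|\text{ odd}}G(z^\epsilon).$$
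If $\Sigma$ is invariant in leg $i$, the hypersurface $\{z^\epsilon\in\Sigma\}$ does not change when $\epsilon_i$ is flipped. Thus $A$ and $B$ have the same divisor, and $A/B=e^Q$ with $\deg Q\le2$.

Differentiate $\log(A/B)$ in $z_1^0$, $z_2^0$ and $z_3^0$. Only the factor with $\epsilon=000$ depends on all three. We obtain $\partial_1\partial_2\partial_3\log G=0$, a contradiction. ∎

### 2.3 The proof of Theorem 1.4

By Lemma 2.2(1), the alternatives exclude each other. Suppose that some gadget is not pairwise. Pin it to a ternary gadget $G$ that is not pairwise. Take $\alpha,h,k$ from Lemma 2.2(2), and put $v_i=\nabla_ih(\alpha)$. It remains to remove the multiplicity $k$.

Choose a second gadget $G'$, with corresponding data $\alpha',v_i'$, and a real rational matrix $S$ such that
$$c:=v_1^{\mathsf T}Sv_1'\ne0.$$
In the scalar model take $G'=\bar G$ and $S=I$, so that $c=|v_1|^2$. Here $\bar G$ is obtained by conjugating all signatures and means. In the matrix model take $G'=G$ and a suitable matrix unit $S$.

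Join the first legs of $G$ and $G'$ with means $\alpha_1,\alpha_1'$ and correlation $\delta^2S$. Evaluate the other legs at $\alpha_i+\delta y_i$ and $\alpha_i'+\delta y_i'$, and call the result $G_\delta(y,y')$. Write
$$x=v_2\cdot y_2+v_3\cdot y_3,\qquad x'=v_2'\cdot y_2'+v_3'\cdot y_3'.$$
The lowest homogeneous term of $G$ at $\alpha$ is $(\sum_iv_i\cdot z_i)^k$. By Lemma 2.1, locally uniformly as $\delta\to0$,
$$\delta^{-2k}G_\delta\longrightarrow\sum_{j=0}^k\binom kj^2j!\,c^j(xx')^{k-j}=k!\,c^kL_k(-xx'/c),$$
where $L_k$ is the Laguerre polynomial.

The roots of $L_k$ are simple and positive. At any zero of the limit we therefore have $xx'\neq0$, and the gradient is nonzero on all four legs. Apply Hurwitz's theorem on a line transversal to the zero set. For small rational $\delta>0$, the function $G_\delta$ has a nearby zero, and its four gradients there are still nonzero. Pinning one leg gives a ternary gadget with a W-zero. ∎

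**Remark.** If the initial gadget is a tree, so is the final one.

### 2.4 Sets whose gadgets are all pairwise

**Lemma 2.3.** *In the matrix model, if $\mathcal F\subseteq\mathscr G$ or $\mathcal F\subseteq\mathscr T$, then every gadget is pairwise. Otherwise some tree gadget is not pairwise.*

*Proof.* If $\mathcal F\subseteq\mathscr G$, then (2.2) is a convergent Gaussian integral, so every gadget is Gaussian. If $\mathcal F\subseteq\mathscr T$, then (2.2) factors over paths and cycles. Each factor depends on at most two legs.

Now suppose that $\mathcal F$ contains $F\notin\mathscr T$ and $B\notin\mathscr G$, possibly equal. Call two legs $i,j$ of a function $G$ *adjacent* if the matrix $H^G_{ij}=\partial_i\partial_j\log G$ is not identically zero.

Some leg of $F$ has two neighbors. Otherwise $\log F$ would locally be a sum over disjoint sets of at most two legs. Then $F$ would be a constant times a product of its restrictions to these sets, first locally and hence everywhere, contrary to $F\notin\mathscr T$. Say that leg $1$ is adjacent to legs $2$ and $3$.

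**Step 1.** *For every $r\ge2$, some tree gadget has a leg with at least $r$ neighbors.*

The case $r=2$ is given by $F$. Suppose that leg $0$ of $G$ is adjacent to legs $1,\dots,r$. Choose a point where $G$ and all $H^G_{0j}$ are nonzero, and a corresponding point for $F$. Join leg $r$ of $G$ to leg $1$ of $F$ with correlation $\delta S$. Locally, the logarithm of the new gadget is
$$\log G+\log F+\delta\,(\nabla_r\log G)^{\mathsf T}S\,\nabla_1\log F+O(\delta^2).$$
Its mixed derivative between leg $0$ and leg $j\in\{2,3\}$ of $F$ is $\delta H^G_{0r}SH^F_{1j}+O(\delta^2)$. Both leading terms are nonzero for a generic real rational $S$. For small rational $\delta>0$, leg $0$ keeps $r-1$ neighbors and gains two.

**Step 2.** *Attach a zero of $B$ to such a leg.*

Since $B$ is not Gaussian, it has a zero. Choose a smooth point $\beta$ of its zero set, near which $B=h^k$. We may assume that $w=\nabla_1h(\beta)\neq0$. Pin the other legs at $\beta$, and choose $\eta$ with $w\cdot\eta=1$.

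Take $G$ from Step 1 with $r=2k+1$, and a point $\alpha$ where $G$ and all $H^G_{j0}$, $1\le j\le r$, are nonzero. For a generic real rational $S$, the vector $v=S^{\mathsf T}w$ satisfies $H^G_{j0}v\neq0$ for all these $j$. Let $\partial_v$ denote differentiation along $v$ in leg $0$.

For $t\in\mathbb C$, join $B$ to leg $0$ with means $\beta_1+\delta t\eta$ and $\alpha_0$, and correlation $\delta S$. By Lemma 2.1, the resulting tree gadget, divided by $\delta^k$, converges locally uniformly to
$$\big((t+\partial_v)^kG\big)(\alpha_0,z).\tag{2.3}$$
Near $\alpha$, this equals $G(\alpha_0,z)P(t,z)$, where
$$P(t,z)=t^k+k\varphi(z)t^{k-1}+\cdots,\qquad\varphi=\partial_v\log G.$$
The gradient of $\varphi$ is nonzero on $2k+1$ legs throughout a neighborhood of $\alpha$.

On some nonempty open subset of this neighborhood, the distinct roots of $P(\cdot,z)$ are holomorphic in $z$ and have constant multiplicities. Fix a point $z^\circ$ there. There are at most $k$ roots, and their sum with multiplicities is $-k\varphi$. By the pigeonhole principle, some root $\tau$ has a nonzero gradient on three legs at $z^\circ$.

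Set $t=\tau(z^\circ)$. Near $z^\circ$, the function (2.3) is a positive power of $t-\tau(z)$ times a nonvanishing function. By Lemma 2.2(1), it is not pairwise. Hence the gadgets converging to it cannot all be pairwise. ∎

## 3 Preliminaries for Computation

Our source of hardness is the following theorem of Xia, Zhang and Zhao.

**Theorem 3.1 ([18]).** *Counting all matchings is #P-hard on planar bipartite graphs whose vertices have degree two on one side and degree three on the other.*

The next two lemmas are routine consequences of Cauchy's estimates.

**Lemma 3.2.** *Fix a graph with computable signatures and allowed correlations. Its partition function and its first derivatives in the means can be evaluated to within $2^{-k}$, at bounded complex means, in time polynomial in $k$. The same holds for the Taylor coefficients of degree at most $k$ of a computable signature at a fixed rational point.*

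*Proof.* Multiply all means and correlations by $t$. The partition function is holomorphic for $|t|<5/4$, and uniformly bounded when the means are bounded. Truncating its series in $t$ at degree $O(k)$ therefore gives the required accuracy at $t=1$. By Cauchy's estimates, this also holds for derivatives in the means.

The truncation is a polynomial of degree $O(k)$ in a constant number of variables. It is computed from Taylor coefficients of the signatures of degree $O(k)$, with multipliers of size $2^{\operatorname{poly}(k)}$. For the last assertion, re-expand a Taylor polynomial of degree $O(k)$ about the given point. ∎

**Lemma 3.3 (Complex parameters).** *Fix an integer $K\ge1$. Consider grids whose means have entries in $\mathbb Q(i)$ and norm at most $K$. Suppose that each correlation is either allowed, or has entries in $\mathbb Q(i)$ and norm at most $1/100$. In the scalar model, suppose that all correlations are scalar. Computing these partition functions to within $2^{-k}$ reduces to $\operatorname{Holant}^\gamma(\mathcal F)$ on the same graph.*

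*Proof.* Replace each mean, and each correlation that is not allowed, according to the rule
$$x\longmapsto t\operatorname{Im}x-t^2\operatorname{Re}x.$$
Let $\Psi(t)$ be the resulting partition function. We want $\Psi(i)$. On $|t|\le4$, the modified correlations have norm at most $1/5$. So $\Psi$ is holomorphic there and bounded by $e^{CM}$.

Put $\tau=1/(2K)$. The points $t_j=j\tau/D$, for $0\le j\le D$, give valid oracle inputs. Let $p$ be the polynomial interpolating $\Psi$ at these points. Hermite's remainder formula on $|\zeta|=4$ gives
$$|\Psi(i)-p(i)|\le\tfrac43\,e^{CM}\left(\tfrac23\right)^{D+1},$$
since $|i-t_j|\le2$ and $|\zeta-t_j|\ge3$. Thus $D=O(M+k)$ suffices. The Lagrange coefficients at $i$ have modulus at most $(2D/\tau)^D$. Polynomially many bits of each $\Psi(t_j)$ are therefore enough. ∎

## 4 Proof Outline for Theorem 1.5

A pairwise function is determined by its restrictions to pairs of legs through a point where it does not vanish. We insert the edges of the input one at a time and store only these restrictions, as truncated power series. Updating one restriction involves four legs: its own two and the two being joined. Every series thus has a bounded number of variables.

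If some gadget is not pairwise, Theorem 1.4 gives a W-zero. We place a copy of that gadget at each vertex of a graph, move its means a distance of order $\delta$ from the zero, and use correlations of order $\delta^2$. The leading coefficient in $\delta$ is the number of matchings. Because we need only a leading coefficient, the infinite dimension causes no difficulty. Degenerations to W states are familiar in finite dimension; see for instance [17]. Lemma 3.3 finally returns us to real means.

## 5 Full Proof

### 5.1 The algorithm

**Lemma 5.1.** *If every gadget over $\mathcal F$ is pairwise, then $\operatorname{Holant}^\gamma(\mathcal F)$ is polynomial-time computable.*

*Proof.* For each signature, fix a rational point where it is nonzero. On an input grid, these points give means $\beta$. The number $c=\prod_vF_v(\beta_v)$ satisfies $e^{-CM}\le|c|\le e^{CM}$.

Let $\Phi(t)$ be the partition function with correlations $tR_e$ and means $\beta+t(\alpha-\beta)$. It is holomorphic and bounded by $e^{CM}$ for $|t|<5/4$, and $\Phi(1)=Z_\Omega$. It suffices to approximate its Taylor coefficients up to a degree $D=O(M+k)$.

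**The stored series.** Order the edges. Let $\Omega_j$ be the grid in which the first $j$ edges are present and the others are cut. Give it the above parameters, and add a variable $z_h\in\mathbb C^m$ to the mean of each dangling half-edge. Let $G^{(j)}(t,z)$ be its partition function divided by $c$. This is a power series with constant term $1$. If the next edge is $(a,b)$, with correlation $R$, then Lemma 2.1 gives
$$G^{(j+1)}=\exp(t\,\partial_a^{\mathsf T}R\,\partial_b)\,G^{(j)}\Big|_{z_a=z_b=0}.\tag{5.1}$$

Give $t$ degree two and each coordinate of $z$ degree one. The operator in (5.1) preserves degree. We may therefore discard all terms of degree greater than $2D$.

For a set $A$ of legs, let $G_A$ be the restriction of $G$ obtained by setting $z_h=0$ for $h\notin A$. At stage $j$ we store $G^{(j)}_A$ for all $|A|\le2$. At stage $0$, these are products of Taylor series supplied by Lemma 3.2. At the last stage, $G_\varnothing=\Phi/c$.

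**The update.** Write $G=G^{(j)}$. By hypothesis, $G$ is pairwise in $z$ for all rational $t\in[0,1]$. By the identity theorem, no monomial of $\log G$ involves three different legs. Hence, for every set $A$,
$$G_A=G_\varnothing\prod_{h\in A}\frac{G_{\{h\}}}{G_\varnothing}\prod_{\{h,l\}\in\binom A2}\frac{G_{\{h,l\}}\,G_\varnothing}{G_{\{h\}}\,G_{\{l\}}}.\tag{5.2}$$
To obtain $G^{(j+1)}_A$ for $|A|\le2$, compute $G^{(j)}_{A\cup\{a,b\}}$ by (5.2) and apply (5.1). These series have at most $4m+1$ variables, and so have polynomially many coefficients. There are $O(M^3)$ updates in total.

**Precision.** Apply Cauchy's estimates on the unit polydisc, using (2.1). All exact coefficients of the stored series are bounded by $e^{CM}$. Thus their coefficient $\ell^1$ norms are at most some $B=e^{O(M)}D^{O(m)}$, with $B\ge2$.

The $\ell^1$ norm is submultiplicative. Each update uses a bounded number of products and inverses, followed by (5.1). We keep all constant terms exactly equal to $1$, so that each inverse is the polynomial
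$$(1+u)^{-1}=\sum_{l=0}^{2D}(-u)^l$$
in the truncated ring. The linear operator in (5.1) has norm $D^{O(D)}$. Within distance $1$ of the exact data, one stage is therefore Lipschitz with constant $L=(BD)^{O(D)}$.

Over at most $M$ stages, the initial errors and the rounding errors grow by a factor of at most $(2L)^{M+1}$. Its logarithm is polynomial in $M+k$. So polynomially many bits of working precision keep all data within that neighborhood and give $Z_\Omega$ to within $2^{-k}$. ∎

### 5.2 Hardness from a W-zero

**Lemma 5.2.** *Under the hypotheses of Theorem 1.5, suppose that a ternary gadget $G$ has a W-zero. Then $\operatorname{Holant}^\gamma(\mathcal F)$ is #P-hard. In the matrix model, if $G$ is a tree, hardness holds on planar grids.*

*Proof.* We first make the zero computable. Regard $G$ as an entire function of all its means, including the internal and pinned ones. Its derivative in some coordinate is nonzero at the zero. By the implicit function theorem, we may move all other coordinates to nearby elements of $\mathbb Q(i)$ and retain a W-zero.

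The remaining coordinate is now a simple zero of a function of one variable. By Lemma 3.2, Newton's method from a fixed nearby starting point computes $k$ bits of it in polynomial time. Thus the W-zero $\alpha$ and the gradients $v_i=\nabla_iG(\alpha)$ are polynomial-time computable. Choose a polynomial-time computable vector $\eta$ with $\nabla G(\alpha)\cdot\eta=1$.

**The construction.** Let $H$ be a graph as in Theorem 3.1, with $N$ vertices and $\mu(H)$ matchings. We build a grid depending on a parameter $\delta$.

- In the scalar model, properly color the edges of $H$ with three colors. This takes polynomial time because $H$ is bipartite. Put $G$, with means $\alpha+\delta\eta$, at the vertices on one side. Put $\bar G$, with means $\bar\alpha+\delta\bar\eta$, on the other side. An edge of color $i$ joins the two legs numbered $i$, with correlation $\delta^2S_e$, where $S_e=I/|v_i|^2$.
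- In the matrix model, put $G$ with means $\alpha+\delta\eta$ at every vertex, and assign its legs to the incident edges. If an edge joins legs $i$ and $j$, give it correlation $\delta^2S_e$. Here $S_e$ is a complex multiple of a matrix unit, chosen for each pair $(i,j)$ so that $v_i^{\mathsf T}S_ev_j=1$.

Unused legs remain dangling. In both models, $S_e$ pairs the gradients at the ends of $e$ to $1$.

A tree has a planar embedding with any prescribed cyclic orders at its vertices, and all its legs lie on the outer face. In the matrix model the assignment of legs to edges is free. So when $G$ is a tree, we can follow an embedding of $H$ and obtain a planar grid.

**The leading coefficient.** Let $Z(\delta)$ be the partition function. Expand the edges of $H$ by Lemma 2.1. Consider a term in which the gadget at vertex $u$ is differentiated $d_u$ times. The correlations contribute $\delta^{\sum_ud_u}$. A gadget that is not differentiated contributes $\delta+O(\delta^2)$. Hence the term has order at least
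$$\sum_u\max(d_u,1)\ge N.$$
Equality requires $d_u\le1$ for all $u$. In that case the selected edges form a matching, and the leading coefficient is $1$. Therefore
$$Z(\delta)=\mu(H)\,\delta^N+O(\delta^{N+1}).$$

**Recovery.** By Lemma 2.1, there is a constant $\delta_0>0$ such that $Z$ is holomorphic and bounded by $e^{CN}$ on $|\delta|\le\delta_0$. For $0<\delta\le\delta_0/2$, Cauchy's estimates give
$$|\delta^{-N}Z(\delta)-\mu(H)|\le2e^{CN}\delta_0^{-N-1}\delta.$$
Take $\delta=2^{-C'N}$, where the integer constant $C'$ makes this at most $1/4$ and makes the new correlations smaller than $1/200$ in norm.

Round the means and the new correlations to elements of $\mathbb Q(i)$ with $O(N^2)$ bits, keeping scalar matrices scalar. By (2.1) and Cauchy's estimates, we can ensure that $Z(\delta)$ changes by at most $\delta^N/16$. All means are bounded by a constant. Lemma 3.3 now computes the rounded partition function to within $\delta^N/16$. Dividing by $\delta^N$ and taking the nearest integer gives $\mu(H)$. ∎

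### 5.3 The proofs of Theorems 1.5 and 1.6

*Proof of Theorem 1.5.* If every gadget is pairwise, apply Lemma 5.1. Otherwise Theorem 1.4 gives a ternary gadget with a W-zero, and Lemma 5.2 gives hardness. ∎

*Proof of Theorem 1.6.* For $m=1$ the models coincide, so we may work in the matrix model. If $\mathcal F\subseteq\mathscr G$ or $\mathcal F\subseteq\mathscr T$, apply Lemmas 2.3 and 5.1. Otherwise Lemma 2.3 gives a tree gadget that is not pairwise. The construction in Section 2.3 turns it into a ternary tree gadget with a W-zero. By Lemma 5.2, the problem is #P-hard on planar grids. ∎

## References

[1] S. Aaronson and A. Arkhipov. The computational complexity of linear optics. *Theory of Computing* 9:143–252, 2013.

[2] M. Backens. A new Holant dichotomy inspired by quantum computation. *ICALP*, 2017.

[3] V. Bargmann. On a Hilbert space of analytic functions and an associated integral transform, Part I. *Communications on Pure and Applied Mathematics* 14:187–214, 1961.

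[4] S. D. Bartlett, B. C. Sanders, S. L. Braunstein and K. Nemoto. Efficient classical simulation of continuous variable quantum information processes. *Physical Review Letters* 88:097904, 2002.

[5] J.-Y. Cai, Z. Fu and S. Shao. From Holant to quantum entanglement and back. *ICALP*, 2020.

[6] U. Chabaud, D. Markham and F. Grosshans. Stellar representation of non-Gaussian quantum states. *Physical Review Letters* 124:063605, 2020.

[7] U. Chabaud and S. Mehraban. Holomorphic representation of quantum computations. *Quantum* 6:831, 2022.

[8] E. M. Chirka. *Complex Analytic Sets*. Kluwer, 1989.

[9] W. Dür, G. Vidal and J. I. Cirac. Three qubits can be entangled in two inequivalent ways. *Physical Review A* 62:062314, 2000.

[10] R. L. Hudson. When is the Wigner quasi-probability density non-negative? *Reports on Mathematical Physics* 6:249–252, 1974.

[11] B. Ya. Levin. *Lectures on Entire Functions*. American Mathematical Society, 1996.

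[12] C. Liu. Reflected entropy and the Holant dichotomy. arXiv:2612.48959.

[13] C. Liu, B. Meng and J. Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081.

[14] N. Lütkenhaus and S. M. Barnett. Nonclassical effects in phase space. *Physical Review A* 51:3340–3342, 1995.

[15] S. Popescu and D. Rohrlich. Generic quantum nonlocality. *Physics Letters A* 166:293–297, 1992.

[16] S. Shao and J.-Y. Cai. A dichotomy for real Boolean Holant problems. *FOCS*, 2020.

[17] P. Vrana and M. Christandl. Asymptotic entanglement transformation between W and GHZ states. *Journal of Mathematical Physics* 56:022204, 2015.

[18] M. Xia, P. Zhang and W. Zhao. Computational complexity of counting problems on 3-regular planar graphs. *Theoretical Computer Science* 384:111–125, 2007.

[19] Y. Zhou. A dichotomy for complex-valued Holant problems on every finite domain. arXiv:2612.25884.
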